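# The Critical Horizon of Marginal Structural Models: Sharp Limits for Weighting and Balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weights used to fit marginal structural models become unstable as the number of treatment periods $T$ grows, and many methods aim to stabilize them. We determine how far any method can go. Let $U$ be minus the logarithm of the sum, over treatment paths, of the geometric mean of the propensity score under the potential covariates. For bounded outcomes and regular designs, the sample size $n=e^U$ is a sharp threshold. Below it, no estimator asymptotically improves on a guess made without data. Above it, truncated weights with a geometric-mean numerator are consistent. For Markov designs, we find the exact exponent of the minimax error and attain it without estimating the covariate transitions. Conventional stabilized weights can require an arbitrarily large power of the optimal sample size. Under persistent confounding, nonnegative balancing weights require exponentially many subjects even when the outcome is exactly additive in the covariates, whereas signed weights require only polynomially many. Below the threshold, if additivity holds up to a remainder of size $\varepsilon$, the minimax error for the cumulative effect is of order $\min\{1,\,T/\sqrt n+\varepsilon T/\log(e+n\varepsilon^2)\}$.

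## 1 Introduction

### 1.1 Weighting over many periods

Treatments in medicine and social policy are often revised many times, in response to covariates that earlier treatments have changed. With $T$ binary decisions there are $2^T$ treatment paths, and most are followed by nobody once $T$ is moderately large. Marginal structural models (MSMs) address this by describing the mean potential outcomes of all paths with a few parameters (Robins, Hernán and Brumback, 2000). They are usually fitted by inverse probability weighting. The weights are products of $T$ factors, and their variance typically grows geometrically.

One remedy multiplies the weights by the marginal probability of the observed path and then truncates them (Cole and Hernán, 2008). Another chooses weights that balance covariates directly (Imai and Ratkovic, 2015; Zhou and Wodtke, 2020; Kallus and Santacatterina, 2021; Viviano and Bradic, 2026). In this line of work, Li, Resa and Zubizarreta (2025) construct nonnegative weights that target the means of the potential covariates, under an additive outcome model with a remainder. Their theory keeps $T$ fixed, and they list longer horizons as an open direction.

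It has remained unclear how much of the instability is due to these estimators and how much to the problem itself. Existing theory answers neighboring questions. Variances can grow exponentially with the horizon when a given policy is evaluated (Liu et al., 2018; Kallus and Uehara, 2020; Kim, Kennedy and Naimi, 2021). Importance sampling from a given target needs a sample whose logarithm is a Kullback–Leibler divergence (Chatterjee and Diaconis, 2018). For a single decision and a given target policy, Ma et al. (2022) and Mou et al. (2023) characterize the minimax risk without strict overlap.

An MSM differs from these problems because any distribution over treatment paths can serve as the target. Efficiency theory optimizes this choice only as $n\to\infty$ with $T$ fixed (Robins, 2000). To our knowledge, the number of periods that an MSM can support has not been determined.

### 1.2 Contribution and outline

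This paper determines that number. A single functional $U$ of the covariate and treatment process, typically proportional to $T$, separates impossibility from consistency at $\log n=U$. If $U\approx uT$, a study of $n$ subjects therefore has the *critical horizon* $T^*=(\log n)/u$. We give the minimax error exponent above the threshold, and closed-form weights that attain it. We then show what an additive outcome model changes. It removes the exponential cost, but only for estimators that extrapolate, and we find their sharp price under misspecification.

Several ingredients come from earlier work. Theorem 1 extends the characterization of Ma et al. (2022) to MSMs, using the duality of Donoho and Liu (1991). When covariates do not respond to treatment, $U$ is the umlaut information of Girardi et al. (2025), and the quantities $U_\lambda$ below are its Rényi versions. The lower bound in Theorem 3 uses the tilting method of Shannon, Gallager and Berlekamp (1967). Misspecification is known to be amplified in a related way in linear bandits (Lattimore, Szepesvári and Weisz, 2020).

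Section 2 sets out the framework, and Section 3 contains the main results. Section 4 gives the algorithm, Section 5 works out two examples, and Section 6 concludes. Longer proofs are in the Supplementary Materials.

## 2 Framework

### 2.1 Setting and notation

We observe $n$ independent copies of $(X_1,Z_1,\dots,X_T,Z_T,Y)$. Here $X_t$ is a covariate, $Z_t\in\{0,1\}$ is a treatment, and $Y\in[-1,1]$ is the outcome. Write $X$ and $Z$ for the full histories. Two paths are *neighbors* if they differ in one period.

The *design* consists of the conditional laws of each $X_t$ given the past, and the propensities $\pi_t(z_t\mid\bar x_t,\bar z_{t-1})$. Let $\pi=\pi(x;z)$ be the product of the propensities. We use three laws:

- $P$ is the observed law.
- $P_z$ is the law of the potential covariates under path $z$.
- $P^z$ is the observed law of $X$ given $Z=z$.

Their expectations are $E$, $E_z$ and $E^z$. Let $m(x,z)=E[Y\mid X=x,Z=z]$. Positive constants $c,C$ depend only on the constants $K$ and $r$ below and may change from line to line.

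### 2.2 Estimands and assumptions

**Assumption 1 (Identification).** Sequential ignorability and consistency hold for the potential covariates and outcomes, and $\pi>0$.

This gives the standard identities
$$P(dx,z)=\pi(x;z)\,P_z(dx),\qquad \mu(z):=E[Y(z)]=E_z\,m(X,z).\tag{1}$$
Conversely, any design with $\pi>0$ and any $m$ with $|m|\le1$ arise from structural equations with independent errors and $Y\in\{-1,1\}$.

**Assumption 2 (MSM).** $\mu(z)=\phi(z)^\top\tau$. The components of $\phi$ are linearly independent polynomials of degree at most $r$ in $z$, and they include the constant.

This covers additive, cumulative, finite-lag and treatment-switching models. The estimand is a contrast $\theta=\xi^\top\tau$, scaled so that its largest value subject to $\max_z|\phi(z)^\top\tau|\le1$ is one. Let $\mu^*=\phi^\top\tau^*$ attain that value. An example is the slope in the *cumulative model*
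$$\mu(z)=\tau_0+\tau_1s(z),\qquad s(z)=\frac2T\sum_tz_t-1 .$$

For a given design, the minimax risk is
$$R_n=\inf_{\hat\theta}\,\sup\,E|\hat\theta-\theta|,$$
where the supremum is over outcome distributions that satisfy the MSM. The estimator may use the design, so lower bounds on $R_n$ also apply when the design is unknown. The guess $\hat\theta=0$ has risk one.

Let $\ell_z=-\log\pi(X;z)$. Some results use one of the next two conditions.

**Assumption 3 (Regular design).**

a. For all $z$ and all real $\lambda$, $\log E_z\exp\{\lambda(\ell_z-E_z\ell_z)\}\le\lambda^2V/2$.

b. For all neighbors $z,z'$, $|E_z\ell_z-E_{z'}\ell_{z'}|\le K$.

**Assumption 4 (Markov design).** Given the past, $X_t$ has a density $f_t(x_t\mid x_{t-1},z_{t-1})\in[1/K,K]$ with respect to a probability measure $\nu_t$. The propensities have the form $\pi_t(z_t\mid x_t,z_{t-1})$ and are at least $1/K$.

Neither condition requires stationarity or restricts how the outcome depends on the history. Section S1 shows that Assumption 3 holds with $V=O(T)$ for Markov designs. It also holds for stable Gaussian autoregressions with logistic propensities, where the propensities are not bounded away from zero.

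## 3 Limits, estimation, and balance

Section 3.1 characterizes the minimax risk for every design. Section 3.2 locates the threshold, and Section 3.3 gives the error exponent. Section 3.4 adds an additive outcome model. Table 1 summarizes the conclusions.

**Table 1.** Sample size needed for consistency. Exponential entries omit subexponential factors.

| Outcome regression | Estimators | Sample size | Result |
|---|---|---|---|
| Unrestricted | All | $e^U$, necessary and sufficient | Theorems 2, 3 |
| Unrestricted | Conventional stabilized weights, memoryless design | At least $e^L$, where $L\ge U$ | Proposition 3 |
| Additive | Nonnegative weights | Exponential in $T$ | Proposition 1 |
| Additive | All, design known or modeled | Polynomial in $T$ | Theorem 4 |
| Additive | All, propensities unrestricted | At least $2^{T/2}$ | Proposition 2 |

### 3.1 The minimax risk under an arbitrary design

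We begin with a form of Le Cam's two-point bound.

**Lemma 1.** If $|m|\le1$ and $m$ satisfies the MSM with contrast $\delta\ge0$, then $R_n\ge\delta\{1-(2nEm^2)^{1/2}\}$.

*Proof.* Let $Y\in\{-1,1\}$ have regression $m$ or $-m$. The Hellinger affinity between the two laws of one subject is $E\sqrt{1-m^2}\ge1-Em^2$. The two samples therefore have total variation distance $\mathrm{TV}\le\{1-(1-Em^2)^{2n}\}^{1/2}\le(2nEm^2)^{1/2}$. The two risks of any estimator sum to at least $2\delta(1-\mathrm{TV})$. ∎

Take a signed numerator $q$ with $\sum_zq(z)\phi(z)=\xi$ and a truncation level $M\ge0$. Put $w=\operatorname{sign}(q)\min\{|q|/\pi,M\}$ and
$$\Psi_n=\inf_{q,M}\Big\{\sum_zE_z\big(|q(z)|-M\pi\big)_++\big(Ew^2/n\big)^{1/2}\Big\}.\tag{2}$$

**Theorem 1.** Under Assumptions 1 and 2, for every design, $n$ and $T$,
$$\Psi_n/6\le R_n\le\Psi_n .$$
The estimator $n^{-1}\sum_iw_iY_i$ has risk at most the expression in braces in (2).

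*Proof.* By (1), this estimator has bias $\sum_zE_z[(\pi w-q)m]$, which the first term in (2) bounds. The second term bounds its standard deviation.

For the lower bound, let $\mathcal M=\{m:|m|\le1,\ Em^2\le1/n\}$. Fix $q$. We claim that some $m\in\mathcal M$ has $\sum_zq(z)E_zm\ge\Psi_n$.

If $P\{q(Z)\ne0\}\le1/n$, take $m=\operatorname{sign}q$, which gives the value in (2) at $M=0$. Otherwise, $Ew^2/M^2$ decreases continuously from $P\{q(Z)\neq0\}$ to zero as $M$ increases. Choose $M$ with $Ew^2=M^2/n$ and take $m=w/M$. Then $qm=(|q|-M\pi)_++\pi w^2/M$ pointwise, and $Ew^2/M=(Ew^2/n)^{1/2}$. This proves the claim.

The set $\{(E_zm)_z:m\in\mathcal M\}$ is convex and compact, because $\mathcal M$ is convex and weakly compact in $L_2(\sum_zP_z)$. By the minimax theorem, a single $m\in\mathcal M$ has $\sum_zq(z)E_zm\ge\Psi_n$ for all admissible $q$. These $q$ form an affine space, so the inequality forces $E_zm=\phi(z)^\top\tau$ for some $\tau$ with $\xi^\top\tau\ge\Psi_n$. Lemma 1 applied to $m/\sqrt8$ gives $R_n\ge\Psi_n/(4\sqrt2)$. ∎

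Thus, without an outcome model, no method improves the worst-case risk of optimally stabilized and truncated weights by more than a factor of six. We next identify the numerator.

### 3.2 The critical horizon

Define the geometric and power means of the propensity score under the potential covariates,
$$\bar\pi_0(z)=\exp(E_z\log\pi),\qquad\bar\pi_\lambda(z)=(E_z\pi^{-\lambda})^{-1/\lambda}\quad(0<\lambda\le1),$$
and put
$$U_\lambda=-\log\sum_z\bar\pi_\lambda(z),\qquad q_\lambda(z)=e^{U_\lambda}\bar\pi_\lambda(z),\qquad U=U_0 .\tag{3}$$
The conventional numerator is the arithmetic mean $E_z\pi=P(Z=z)$. It is at least $\bar\pi_\lambda(z)$, so $U_\lambda\ge0$.

A probability distribution $q$ on paths defines the pseudo-population $Q(dx,z)=q(z)P_z(dx)$, and
$$\mathrm{KL}(Q\,\|\,P)=\sum_zq(z)\log\frac{q(z)}{\bar\pi_0(z)}=U+\mathrm{KL}(q\,\|\,q_0).\tag{4}$$
So $U$ is the divergence between the observed population and the nearest experiment that randomizes whole treatment paths.

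Given weights $w_i\ge0$, let $\hat\tau$ be the weighted least squares coefficient of $Y$ on $\phi(Z)$, and let $\hat\mu=\phi^\top\hat\tau$. Let $\hat\theta$ be $\xi^\top\hat\tau$ clipped to $[-1,1]$, or zero if the fit is not unique.

**Lemma 2.** Let $q$ be a distribution on paths with $q(z')\le\kappa q(z)$ for all neighbors, and let $A=\kappa^r(2T+1)^{2r}$.

(I) Every polynomial $p$ of degree at most $r$ satisfies $\max_zp(z)^2\le A\sum_zq(z)p(z)^2$.

(II) Let $W=q/\pi$, and suppose $E_QW^\lambda\le H$ for some $\lambda\in(0,1]$. If the weight function $w$ is within a factor $e^{\zeta}$ of $\min\{W,M\}$, then
$$E|\hat\theta-\theta|\le8A\big\{HM^{-\lambda}+e^\zeta-1+e^\zeta(HM^{1-\lambda}/n)^{1/2}\big\}.$$
The same bound holds for $E\min\{2,\max_z|\hat\mu(z)-\mu(z)|\}$. For $\zeta=0$ and $M=(nH)^{1/(1+\lambda)}$, it equals $16A(H/n^\lambda)^{1/(1+\lambda)}$.

*Proof.* (I) Let $z^S$ be $z$ with the coordinates in $S$ flipped. If $y=z^D$, Newton's expansion gives
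$$p(y)=\sum_{S\subseteq D,\,|S|\le r}\ \sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,p(z^{S'}).$$
There are at most $(2T+1)^r$ pairs $(S,S')$ with $|S|\le r$. Apply Cauchy–Schwarz, enlarge the sum to all such pairs, and average over $z\sim q$. The claim follows from $\sum_zq(z)p(z^{S'})^2\le\kappa^r\sum_zq(z)p(z)^2$.

(II) Let $w^\circ=\min\{W,M\}$. Since $W=dQ/dP$,
$$E(W-w^\circ)\le Q(W>M)\le HM^{-\lambda},\qquad E(w^\circ)^2\le E_Qw^\circ\le HM^{1-\lambda}.$$
Hence $\Delta:=E|W-w|+(Ew^2/n)^{1/2}$ is at most the expression in braces.

Put $\psi=(E_Q\phi\phi^\top)^{-1/2}\phi$, so that $|\psi|^2\le A$ by (I). Let $\hat\Gamma$ and $\hat S$ be the sample means of $w\psi\psi^\top$ and $w\psi\{Y-\mu(Z)\}$. With $W$ in place of $w$, their expectations would be $I$ and $0$. Therefore $E\|\hat\Gamma-I\|\le A\Delta$ and $E|\hat S|\le2\sqrt A\,\Delta$.

When $\|\hat\Gamma-I\|\le1/2$,
$$|\hat\theta-\theta|\le\max_z|\hat\mu(z)-\mu(z)|=\max_z|\psi(z)^\top\hat\Gamma^{-1}\hat S|\le2\sqrt A\,|\hat S| .$$
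The complementary event has probability at most $2A\Delta$, and the loss there is at most 2. The total is at most $8A\Delta$. ∎

We can now state the main result.

**Theorem 2 (Critical horizon).** Under Assumptions 1–3, let $G=\log n-U$.

(I) If $G<0$, then $R_n\ge1-4V/G^2-\sqrt2\,e^{G/4}$.

(II) If $G>0$, weighted least squares with weights $\min\{q_0/\pi,M\}$ and a suitable $M$ has risk at most
$$16\,e^{rK}(2T+1)^{2r}\exp\{-\min(G,\,G^2/V)/4\}.$$

In particular, let $T\to\infty$ with $V=O(T)$ and $K,r$ fixed. Then $R_n\to1$ if $G/\sqrt T\to-\infty$, and $R_n\to0$ if $G/\sqrt{T\log T}\to\infty$.

*Proof.* (I) For $a>1$, let $F_z=\{\ell_z\ge E_z\ell_z-a\sqrt V\}$. Chebyshev's inequality gives $P_z(F_z)\ge1-a^{-2}$. Define
$$m(x,z)=(1-a^{-2})\,\mu^*(z)\,1_{F_z}(x)/P_z(F_z).\tag{5}$$
Then $|m|\le1$, and $m$ satisfies the MSM with contrast $1-a^{-2}$. On $F_z$ we have $\pi\le e^{a\sqrt V}\bar\pi_0(z)$, so
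$$Em^2\le\sum_zE_z[\pi1_{F_z}]\le e^{a\sqrt V-U}.$$
Apply Lemma 1 with $a=|G|/(2\sqrt V)$. If this value is at most one, the claim is trivial.

(II) With $q=q_0$ we have $\log W=U+\ell_z-E_z\ell_z$. Thus Lemma 2 applies with $H=\exp(\lambda U+\lambda^2V/2)$ and $\kappa=e^K$. For $\lambda=\min\{1,G/V\}$,
$$\log\,(H/n^\lambda)^{1/(1+\lambda)}=-\frac{\lambda(G-\lambda V/2)}{1+\lambda}\le-\frac{\lambda G}4 .\qquad∎$$

**Remark 1.** The threshold depends on neither the MSM nor the contrast. In particular, assuming that only the last treatment affects the mean outcome does not lower it. The MSM constrains averages over the potential covariates, and (5) hides the effect in the part of those distributions that the sample does not reach.

### 3.3 The optimal error exponent

The numerator $q_0$ depends on the law of the potential covariates. The next theorem shows that this law need not be estimated, and gives the best error at every sample size. Define
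$$\delta_n=\inf_{0<\lambda\le1}\big(e^{U_\lambda}/n\big)^{\lambda/(1+\lambda)}.\tag{6}$$

**Theorem 3.** Suppose Assumptions 1, 2 and 4 hold, and $n\ge2$.

(I) $R_n\ge e^{-C\sqrt T}\delta_n$.

(II) Let $\hat\pi_t$ be propensities that are known or fitted on separate data, with $\sup|\log(\hat\pi_t/\pi_t)|\le\eta\le1/T$ for all $t$. Algorithm 1, whose only inputs are the data and the $\hat\pi_t$, has risk at most $e^{C\sqrt T}(\delta_n+\eta)$.

*Proof.* See Section S2. ∎

**Remark 2.** Suppose $U_\lambda/T\to u_\lambda$ for each $\lambda$, and $(\log n)/T\to\varrho$. Then
$$-\frac1T\log R_n\ \to\ \max_{0\le\lambda\le1}\frac{\lambda(\varrho-u_\lambda)}{1+\lambda}.$$
For large $\varrho$, the maximum is at $\lambda=1$. This is the root-$n$ regime, with variance of exponential order $e^{U_1}/n$. Consistency begins at $e^{U_0}$, generally exponentially earlier, so the asymptotic variance does not locate the threshold. Since $\delta_n\ge n^{-1/2}$, estimating the propensities at a parametric rate leaves the exponent unchanged.

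### 3.4 Balancing under an additive outcome model

Following Li, Resa and Zubizarreta (2025), suppose now that
$$m(x,z)=\alpha_0(z)+\sum_{t=1}^T\alpha_t(z)^\top g_t(x_t)+h(x,z),\qquad|h|\le\varepsilon\le1 .\tag{7}$$
The features $g_t$ are known, and the coefficients may depend on the whole path. Let $R_n(\varepsilon)$ be the minimax risk under (7) and the MSM. Write $\Delta_t(z)=E_zg_t(X_t)-E^zg_t(X_t)$ for the imbalance before weighting.

**Assumption 5 (Features and persistent confounding).** For all $t$, $|g_t|\le K$ and $\operatorname{Cov}_{\nu_t}(g_t)\succeq I/K$. For all $z$, $\sum_t|\Delta_t(z)|^2\ge T/K$.

The direction of imbalance is the additive function
$$v(x,z)=\frac{\sum_t\Delta_t(z)^\top\{g_t(x_t)-E^zg_t(X_t)\}}{\sum_t|\Delta_t(z)|^2}.$$
Each of its terms is bounded by $C/T$. Under Assumptions 4 and 5, Lemma S1 therefore gives
$$E_zv=1,\qquad|v|\le C,\qquad E^ze^{\lambda v}\le e^{C\lambda^2/T}\quad(\lambda\in\mathbb R).\tag{8}$$
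By (4) and the variational formula for divergence, $U\ge\min_z\mathrm{KL}(P_z\|P^z)\ge\sup_\lambda(\lambda-C\lambda^2/T)\ge cT$. Also $U\le T\log K$.

We first show that nonnegative weights cannot use (7) to avoid an exponential cost.

**Proposition 1.** Under Assumptions 1, 2 and 4, in each case below there is an outcome satisfying (7) with $\varepsilon=0$ and $\mu\equiv0$, such that all observed outcomes exceed a number $d>0$.

(I) If $G=\log n-U<0$, and each $\log\pi_t(z_t\mid\cdot\,,z_{t-1})$ lies in the span of $1$ and $g_t$, this holds with $d=|G|/(2T\log K)$ and probability at least $1-e^{G/2}$.

(II) Under Assumption 5, it holds with $d=c$ and probability at least $1-2ne^{-cT}$.

On this event, every least squares fit with nonnegative weights, not all zero, has $\max_z|\hat\mu(z)-\mu(z)|\ge d$.

*Proof.* For (I), take $Y=m=(E_z\ell_z-\ell_z)/(T\log K)$. As in the proof of Theorem 2, $P(\ell_Z\ge E_Z\ell_Z-a)\le e^{a-U}$. Use $a=|G|/2$ and a union bound. For (II), take $Y=m=(1-v)/(1+C)$, and note that $P(v\ge1/2)\le2e^{-cT}$ by (8). Finally, the fit includes an intercept, so the weighted mean of the fitted values equals that of the outcomes. ∎

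**Remark 3.** The span condition in (I) holds for categorical covariates coded by indicators. Exact additivity then does nothing to lower the threshold for nonnegative weights.

The failure also affects slopes. Suppose the weights do not use the outcomes, and consider the cumulative model with $Y=\{s(Z)-s_0\}m/2$, where $m$ is as in the proof. The true slope is zero. The fitted slope is affine in $s_0$, and exceeds $d/2$ when $s_0$ is the weighted mean of $s(Z)$. It therefore exceeds $d/2$ for $s_0=1$ or for $s_0=-1$.

Signed weights do avoid the exponential cost. Fix $z$ and work under $P^z$. Let $e_t$ be the residual of $g_t(X_t)$ after conditioning on $X_{t-1}$ and $X_{t+1}$, and let $\Sigma_t$ be its conditional covariance matrix. For a small $\gamma>0$, define
$$\Pi_i=\prod_{t\equiv i\ (\mathrm{mod}\ 2)}\big(1+\gamma\,\Delta_t^\top\Sigma_t^{-1}e_t\big),\qquad u(x,z)=1+\frac{\Pi_0+\Pi_1-2}{\gamma}.\tag{9}$$
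The products remove a fraction $\gamma$ of the imbalance using nonnegative weights, and division by $\gamma$ extrapolates the rest of the way. The estimator is $n^{-1}\sum_ib(Z_i)u(X_i,Z_i)Y_i$, for a function $b$ with $E[b(Z)\phi(Z)]=\xi$.

Put $k=\log(e+n\varepsilon^2)$ and, for $j=1,2$,
$$\rho_j=\min\big\{1,\ (T^j/n)^{1/2}+\varepsilon\,(T/k)^{j/2}\big\}.$$

**Theorem 4.** Suppose Assumptions 1, 2, 4 and 5 hold, and $k\le U-C_0\sqrt T$ for a sufficiently large constant $C_0$.

(I) If the MSM involves at most $r$ of the treatments, then $c\rho_1\le R_n(\varepsilon)\le C\rho_1$.

(II) For the slope of the cumulative model, $c\rho_2\le R_n(\varepsilon)\le C\rho_2$.

(III) For every MSM and contrast, $c\rho_1\le R_n(\varepsilon)\le CT^r\rho_1$.

The upper bounds are attained by (9) with $\gamma=c\sqrt{k/T}$, after clipping the estimate to $[-1,1]$.

*Proof.* See Section S3. ∎

Under exact additivity, $n\gg T^2$ is therefore necessary and sufficient for the cumulative effect. With polynomially many subjects, however, a remainder is amplified by a factor of order at least $T/\log T$. No estimator avoids this, even with known propensities.

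**Remark 4.** Suppose $b$ and $u$ are computed from a working Markov design whose transition densities and propensities are within a factor $e^\eta$ of the truth, with $\eta\le1/T$. Joint densities then agree within $e^{2T\eta}$. The variance bound changes by a constant factor, and the bias by at most $CT\eta\,E|bu|\le CT^{r+3/2}\eta$. If the covariates take values in a fixed finite set, frequencies from a held-out half of the sample give $\eta=O_P\{(\log(2T)/n)^{1/2}\}$. For $\varepsilon=0$, polynomially many subjects then suffice with the whole design unknown.

Some restriction on the propensities is indispensable, by an argument in the spirit of Robins and Ritov (1997).

**Proposition 2.** Let the $X_t$ be independent fair signs, with $g_t(x)=x$ and $\varepsilon=0$. If the propensities are known only to lie in $[1/4,3/4]$, every estimator has worst-case risk at least $(1-n^22^{-T})/3$.

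*Proof.* Let $Z_1,\dots,Z_{T-1}$ be fair coins. Attach an independent fair sign $\sigma(\bar z_{T-1})$ to each history, and put $\chi=\sigma(\bar z_{T-1})\,x_T(2z_T-1)$. Take
$$\pi_T=(1+\chi/2)/2,\qquad m_\pm=\pm\mu^*(z)(1-2\chi)/3,\qquad Y\in\{-1,1\}.$$
Both regressions are additive, with $\theta=\pm1/3$. One subject's likelihood is proportional to $(1+\chi/2)(1+Ym_\pm)$, whose average over the sign is one in both cases. The two mixtures thus agree unless two subjects share $\bar Z_{T-1}$. That event has probability at most $n^22^{-T}$. ∎

At long horizons, the design model alone and the outcome model alone can each require exponentially many subjects. Polynomial sample sizes come from using both, so double robustness itself has an exponential cost.

## 4 Implementation algorithm and practical guidelines

Algorithm 1 estimates the power means in (3) over short blocks of periods, where ordinary inverse probability weighting is still accurate.

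**Algorithm 1 (Power-mean stabilization).**

**Step 1.** Split the sample in half. Divide the periods into at most $\lceil\sqrt T\rceil$ blocks, each of at most $\lceil\sqrt T\rceil$ consecutive periods. Let $\hat\pi_{iB}$ be the product of subject $i$'s propensities over block $B$.

**Step 2.** On the first half, for each block $B$, each $z_B\in\{0,1\}^B$ and each $\lambda\in\{1/T,2/T,\dots,1\}$, compute
$$\hat p_{B,\lambda}(z_B)=\bigg(\frac{\sum_{i:Z_{iB}=z_B}\hat\pi_{iB}^{-1-\lambda}}{\sum_{i:Z_{iB}=z_B}\hat\pi_{iB}^{-1}}\bigg)^{-1/\lambda}.$$
Set it to one if the sums are empty.

**Step 3.** Put $\hat U_\lambda=-\sum_B\log\sum_{z_B}\hat p_{B,\lambda}(z_B)$. Select the $\lambda$ that minimizes $(e^{\hat U_\lambda}/n)^{\lambda/(1+\lambda)}$.

**Step 4.** Put $\hat q(z)=e^{\hat U_\lambda}\prod_B\hat p_{B,\lambda}(z_B)$ and $M=(ne^{\lambda\hat U_\lambda})^{1/(1+\lambda)}$.

**Step 5.** On the second half, fit the MSM by least squares with weights $\min\{\hat q/\hat\pi,M\}$, and report $\hat\theta$.

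The weights are nonnegative and do not use the outcomes. The numerator and the truncation level are selected together, and the $2^T$ paths are never enumerated.

When $\log n$ is well below $U$, changing the numerator or the truncation cannot help. The analyst must then restrict the outcome regression, as in (7), or change the estimand.

## 5 Examples

### 5.1 The worst case under per-period positivity

**Corollary 1.** Fix $p\in(0,1/2)$. Consider all designs with known propensities in $[p,1-p]$ and arbitrary dependence on the history. The worst-case threshold is
$$n=\{4p(1-p)\}^{-T/2},$$
in the sense of Theorem 2. The worst-case risk is within a factor $e^{C\sqrt T}$ of (6), evaluated at
$$U_\lambda=\frac T\lambda\log\frac{(2p)^{-\lambda}+(2-2p)^{-\lambda}}2 .$$
Here $C$ depends on $p$ and $r$.

*Proof.* Take $q\equiv2^{-T}$. Under $Q$, each $Z_t$ is a fair coin given the past. By convexity, the conditional mean of $(2\pi_t)^{-\lambda}$ is at most $\{(2p)^{-\lambda}+(2-2p)^{-\lambda}\}/2$. Hence $E_QW^\lambda\le e^{\lambda U_\lambda}$, and Lemma 2 applies with $\kappa=1$. By Hoeffding's lemma, $U_\lambda\le U_0+C\lambda T$, where $U_0=-(T/2)\log\{4p(1-p)\}$. The calculation in Theorem 2(II) then gives consistency above the threshold.

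For the lower bounds, let the $X_t$ be independent fair coins, and let $Z_t=X_t$ with probability $1-p$. This Markov design has exactly the displayed $U_\lambda$, so Theorems 2(I) and 3(I) apply. ∎

For $p=0.1$ and $n=27{,}743$, the sample size of the case study in Li, Resa and Zubizarreta (2025), the leading-order critical horizon is about 20 periods. Without an MSM, a path can have probability $p^T$, and the corresponding figure is about 4.

### 5.2 Conventional stabilized weights

The conventional weights are $SW=P_Z(Z)/\pi$, where $P_Z$ is the marginal law of the path. By (4), their pseudo-population is at divergence
$$L=U+\mathrm{KL}(P_Z\,\|\,q_0)$$
from the observed one. Call a design *memoryless* if the pairs $(X_t,Z_t)$ are independent and identically distributed on a finite set, with all cells positive. Then $U=uT$ and $L=lT$, where $l$ is the lautum information of Palomar and Verdú (2008).

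**Proposition 3.** Consider a memoryless design in which $\pi_t$ depends on $x_t$. Let $n=\lceil e^{\varrho T}\rceil$ with $0<\varrho<l$. There are a constant $d>0$ and outcomes with $\mu\equiv0$ for which the following holds with probability tending to one. For every $M\in(0,\infty]$, the fit with weights $\min\{SW,M\}$ has $\max_z|\hat\mu(z)-\mu(z)|\ge d$.

*Proof.* See Section S4. ∎

For $u<\varrho<l$, the conventional weights thus fail at every truncation level, while the weights of Theorem 2 succeed.

As an illustration, let $X_t$ be a fair coin, and let the treatment probability be $1/2$ when $X_t=0$ and $p$ when $X_t=1$. Then
$$u=-\log\big\{\sqrt{p/2}+\sqrt{(1-p)/2}\big\}\le\tfrac12\log2,\qquad l\sim\tfrac18\log(1/p)\quad(p\to0).$$
At $p=0.001$ we have $u=0.316$ and $l=0.649$, so the conventional weights need about the square of the optimal sample size. The power $l/u$ is unbounded as $p\to0$.

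In any memoryless design, $q_0$ treats independently across periods, with log-odds $E[\operatorname{logit}\pi_t(1\mid X_t)]$. With a logistic model, the numerator that reaches the threshold is therefore the propensity score *at the mean covariate*. The conventional numerator is the mean propensity score.

## 6 Summary and remarks

The instability of weighting for MSMs has an avoidable part and an unavoidable part. The unavoidable part is $U$, the divergence between the observed study and the nearest experiment that randomizes treatment paths. Replacing the arithmetic mean in the numerator by a power mean removes the avoidable part on the exponential scale. An additive outcome model permits much longer horizons, but it requires extrapolation and amplifies misspecification at the rate in Theorem 4.

The results have limits. Theorem 1 holds for every design and Theorem 2 for regular designs, but Theorems 3 and 4 use the Markov assumption. Theorem 3 leaves a factor $e^{O(\sqrt T)}$, and we have not evaluated Algorithm 1 numerically. Theorem 4 is sharp up to constants for cumulative and finite-lag models, and up to a polynomial factor for other MSMs. Outcomes with higher-order interactions, survival outcomes and models for dynamic regimes remain to be studied.

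# Supplementary Materials

## S1 Markov and Gaussian designs

**Lemma S1.** Let $(O_1,\dots,O_T)$ have density proportional to $\prod_t\psi_t(o_{t-1},o_t)$ with respect to a product of probability measures. Suppose $\sup\psi_t/\inf\psi_t\le K_0$ for all $t$.

(I) The sequence is a Markov chain with transition densities in $[K_0^{-2},K_0^2]$. Given the coordinates of one parity, the others are independent. Their conditional densities lie in the same range and depend only on the adjacent coordinates.

(II) If each function $a_t$ has oscillation at most one, then $\sum_ta_t(O_t)$ is sub-Gaussian about its mean, with variance proxy $K_0^4T$.

*Proof.* The function $\beta_t(o_t)=\int\prod_{t'>t}\psi_{t'}$ depends on $o_t$ only through $\psi_{t+1}$. Its supremum is therefore at most $K_0$ times its infimum. The transition density is proportional to $\psi_t\beta_t$, and the conditional density given the other coordinates is proportional to $\psi_t\psi_{t+1}$. This proves (I).

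Two copies of the chain can be coupled at each step with probability at least $K_0^{-2}$. The increments of the Doob martingale of the sum thus have range at most $\sum_{i\ge0}(1-K_0^{-2})^i=K_0^2$. Hoeffding's lemma gives (II). ∎

Under Assumption 4, the lemma applies with $K_0=K^3$ to the laws $P_{z,\lambda}\propto\pi^{-\lambda}P_z$, for $|\lambda|\le1$. These include $P_z$ at $\lambda=0$ and $P^z$ at $\lambda=-1$. It also applies, with $K_0=eK^3$, to the law of the pairs $(X_t,Z_t)$ tilted by $\exp(\gamma\sum_tZ_t)$, for $0\le\gamma\le1$.

**Markov designs are regular.** The variable $\ell_z$ is a sum of $T$ terms with values in $[0,\log K]$. Hence Assumption 3a holds with $V=CT$, and we take $V\ge1$. Moreover,
$$\Lambda_z(\lambda):=\log E_z\pi^{-\lambda}\quad\text{satisfies}\quad0\le\Lambda_z''(\lambda)=\operatorname{Var}_{z,\lambda}(\ell_z)\le V\quad(0\le\lambda\le1).\tag{S1}$$
Flipping $z_t$ leaves the means of the terms before $t$ unchanged. It changes the means of terms $t$ and $t+1$ by at most $\log K$ each. By coupling, it changes the later means by geometrically decreasing amounts. This gives Assumption 3b, with a larger constant.

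**Gaussian designs are regular.** Let $X_0=0$, $Z_0=0$ and
$$X_t=BX_{t-1}+\beta Z_{t-1}+N_t,\qquad\operatorname{logit}\pi_t(1\mid\cdot)=\alpha_0+\alpha_1^\top X_t+\alpha_2Z_{t-1},$$
where $\|B\|<1$ and the $N_t$ are independent copies of a normal vector. Under $P_z$, the history $X$ is an affine image of a standard normal vector, with operator norm bounded uniformly in $T$. Each $-\log\pi_t$ is $|\alpha_1|$-Lipschitz in $X_t$. Thus $\ell_z$ is an $O(\sqrt T)$-Lipschitz function of that normal vector, and Gaussian concentration gives Assumption 3a with $V=O(T)$.

Flipping $z_t$ shifts $X_{t'}$ by $\pm B^{t'-t-1}\beta$ for $t'>t$, and these shifts are summable. It also changes term $t$ by the linear predictor, which has bounded mean, and term $t+1$ by at most a further $|\alpha_2|$. This gives Assumption 3b.

## S2 Proof of Theorem 3

Let $D_z(\lambda)=\lambda\Lambda_z'(\lambda)-\Lambda_z(\lambda)$. By (S1), $0\le D_z(\lambda)\le\lambda^2V/2$. The derivative of $-\log\bar\pi_\lambda(z)=\Lambda_z(\lambda)/\lambda$ is $D_z(\lambda)/\lambda^2$. Therefore
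$$-\log\bar\pi_\lambda(z)\ \text{ and }\ U_\lambda\ \text{ are nondecreasing and }(V/2)\text{-Lipschitz in }\lambda.\tag{S2}$$

**(I) Lower bound.** Fix $\delta\in(0,1)$. For each path, let $\lambda=\lambda_z\in(0,1]$ solve
$$D_z(\lambda)+2\lambda\sqrt V=\log(1/\delta),$$
and take $\lambda_z=1$ if the left side stays below the right. Let $F_z=\{|\ell_z-\Lambda_z'(\lambda)|\le2\sqrt V\}$. Chebyshev's inequality gives $P_{z,\lambda}(F_z)\ge3/4$. Since $dP_z/dP_{z,\lambda}=\exp\{\Lambda_z(\lambda)-\lambda\ell_z\}$,
$$P_z(F_z)\ge\tfrac34\exp\{-D_z(\lambda)-2\lambda\sqrt V\}\ge\tfrac34\delta .$$
Hence $m=\tfrac34\delta\,\mu^*(z)1_{F_z}/P_z(F_z)$ is bounded by one, and it satisfies the MSM with contrast $3\delta/4$.

On $F_z$ we have $\pi\le\exp\{-\Lambda_z'(\lambda)+2\sqrt V\}$, so
$$E_z[\pi m^2]\le\delta^2\exp\big\{D_z(\lambda)+2\lambda\sqrt V-\Lambda_z'(\lambda)+2\sqrt V\big\}\le e^{4\sqrt V}\delta^{1+1/\lambda}\,\bar\pi_\lambda(z).\tag{S3}$$
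For the last inequality, if $\lambda$ solves the equation, substitute
$$\Lambda_z'(\lambda)=\{\log(1/\delta)+\Lambda_z(\lambda)\}/\lambda-2\sqrt V .$$
If $\lambda=1$, use $D_z(1)-\Lambda_z'(1)=-\Lambda_z(1)$ instead.

Let $N=\lceil V\rceil$, and round each $\lambda_z$ up to a multiple of $1/N$. By (S2), the right side of (S3) is at most $e^{1/2}$ times its value at the rounded point. Summing over the paths and the $N$ grid points gives
$$Em^2\le Ne^{1/2+4\sqrt V}\sup_{0<\lambda\le1}\delta^{1+1/\lambda}e^{-U_\lambda}.$$
By (6), $\delta_n\le1$ and $\delta_n^{1+1/\lambda}e^{-U_\lambda}\le1/n$ for every $\lambda$. Take $\delta=\delta_n/(8Ne^{1/2+4\sqrt V})$. Then $nEm^2\le1/8$, and Lemma 1 gives $R_n\ge3\delta/8\ge e^{-C\sqrt T}\delta_n$.

**(II) Upper bound.** We proceed in three steps.

*Factorization over blocks.* Let $\pi_B=\prod_{t\in B}\pi_t$ and
$$a_{B,\lambda}(z_B)=E\big[1\{Z_B=z_B\}\,\pi_B^{-1-\lambda}\big].$$
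Given the history before $B$, the conditional expectation of this variable is $\int\prod_{t\in B}f_t\pi_t^{-\lambda}\,d\nu_t$, with the treatments set to $z_B$. In particular, $a_{B,\lambda}\ge a_{B,0}=1$.

Only the first density and the first propensity in the integral depend on that history. For every history, the integral is therefore within a factor $K^3$ of $a_{B,\lambda}(z_B)$. Integrating out the blocks from last to first gives
$$E_z\pi^{-\lambda}=e^{O(\sqrt T)}\prod_Ba_{B,\lambda}(z_B),\tag{S4}$$
uniformly in $z$ and $\lambda$.

*Estimation of the factors.* The variables $1\{Z_B=z_B\}\pi_B^{-1-\lambda}$ are at most $K^{2\lceil\sqrt T\rceil}$. There are $e^{O(\sqrt T)}$ of them, for $\lambda$ equal to zero or on the grid. By Chebyshev's inequality, all their first-half averages are within a factor two of their means, except on an event of probability at most $e^{C\sqrt T}/n$. Since $1/n\le\delta_n$, this event contributes at most $e^{C\sqrt T}\delta_n$ to the risk.

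Outside this event, $\hat p_{B,\lambda}^{-\lambda}$ is within a constant factor of $a_{B,\lambda}$, because $\hat\pi_B/\pi_B\in[e^{-1},e]$. By (S4),
$$\prod_B\hat p_{B,\lambda}(z_B)^{-\lambda}=e^{O(\sqrt T)}E_z\pi^{-\lambda}.$$
Raising this to the power $-1/\lambda$, summing over $z$, and raising to the power $-\lambda$ gives $e^{\lambda\hat U_\lambda}=e^{O(\sqrt T)}e^{\lambda U_\lambda}$. It also follows that, for the numerator $\hat q$,
$$E_QW^\lambda=\sum_z\hat q(z)^{1+\lambda}E_z\pi^{-\lambda}\le e^{C\sqrt T}e^{\lambda\hat U_\lambda}.$$

*The risk.* Each $\hat p_{B,\lambda}$ lies in $[e^{-1}K^{-\lceil\sqrt T\rceil},1]$, so $\hat q$ has neighbor ratio $\kappa\le e^{C\sqrt T}$. Apply Lemma 2 to the second half, conditionally on the first, with $\zeta=T\eta$. The risk is at most
$$e^{C\sqrt T}\Big\{\eta+\min_{\lambda\in\{1/T,\dots,1\}}\big(e^{U_\lambda}/n\big)^{\lambda/(1+\lambda)}\Big\}.$$
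If $\delta_n=1$, the claim is trivial. Otherwise, take any $\lambda$ with $U_\lambda<\log n$ and round it up to the grid. By (S2), this raises $\lambda(U_\lambda-\log n)/(1+\lambda)$ by at most $V/(2T)\le C$. The minimum over the grid is thus at most $C\delta_n$. ∎

## S3 Proof of Theorem 4

**Upper bounds.** By Lemma S1(I), under $P^z$ the conditional density of $X_t$ given its adjacent coordinates is bounded below. Hence $\Sigma_t\succeq cI$, and $a_t:=\Delta_t^\top\Sigma_t^{-1}e_t$ satisfies $|a_t|\le C$.

Given the coordinates of the opposite parity, the $a_t$ in one product are independent. They have conditional mean zero, and the conditional mean of $a_tg_t(X_t)$ is $\Delta_t$. For $\gamma\le c$, it follows that
$$\Pi_i\ge0,\qquad E^z\Pi_i=1,\qquad E^z\Pi_i^2\le e^{C\gamma^2T},\qquad E^z[\Pi_ig_t]=E^zg_t+\gamma\Delta_t1\{t\equiv i\}.$$
Therefore
$$E^zu=1,\qquad E^z[ug_t]=E_zg_t,\qquad E^z|u|\le5/\gamma,\qquad E^zu^2\le C\gamma^{-2}e^{C\gamma^2T}.$$
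Under (7), $E^z[um]-\mu(z)=E^z[uh]-E_zh$, which is at most $6\varepsilon/\gamma$ in absolute value. Since $E[b(Z)\mu(Z)]=\theta$, the risk is at most
$$\frac{6\varepsilon}\gamma E|b|+\frac C\gamma\Big(\frac{e^{C\gamma^2T}Eb^2}n\Big)^{1/2}.\tag{S5}$$
Take $\gamma=c\sqrt{k/T}$. Because $k\le U\le T\log K$, a small enough $c$ makes $\gamma$ admissible and gives $e^{C\gamma^2T}\le e^{k/2}$. We also use $k\ge1$ and $e^k/n=e/n+\varepsilon^2$.

For (I) and (III), let $b=\phi^\top(E\phi\phi^\top)^{-1}\xi$. By the scaling of the contrast,
$$\sigma_b^2:=Eb^2=\sup_\tau\frac{(\xi^\top\tau)^2}{E(\phi^\top\tau)^2}\le\sup_\tau\frac{\max_z\{\phi(z)^\top\tau\}^2}{E(\phi^\top\tau)^2}.$$
Then (S5) is at most $C\sigma_b\{\sqrt{T/n}+\varepsilon\sqrt{T/k}\}$. In case (I), each configuration of the $r$ treatments has probability at least $K^{-r}$, so $\sigma_b\le C$. In general, neighboring paths have probabilities within a factor $K^4$, so Lemma 2(I) gives $\sigma_b\le CT^r$.

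For (II), let $S=\sum_tZ_t$ and
$$b=\frac1{d_\gamma}\Big(\frac{e^{\gamma S}}{Ee^{\gamma S}}-1\Big),\qquad d_\gamma=\frac2T\int_0^\gamma\operatorname{Var}_{\gamma'}(S)\,d\gamma',$$
where $\operatorname{Var}_{\gamma'}$ is the variance under the tilt $e^{\gamma'S}$. Then $Eb=0$ and $E[b\,s(Z)]=1$, as required.

Conditioning on the coordinates of one parity in Lemma S1(I) gives $\operatorname{Var}_{\gamma'}(S)\ge cT$, so $d_\gamma\ge c\gamma$. With Lemma S1(II), this gives $E|b|\le C/\gamma$ and $Eb^2\le C\gamma^{-2}e^{C\gamma^2T}$. Thus (S5) is at most $C(T/\sqrt n+\varepsilon T/k)$.

In all cases, clipping bounds the risk by 2.

**Lower bounds.** For $a\in[0,1/2]$, let $v_a$ be $v$ minus its clipped value in $[-a,a]$. By (8), $|v_a|\le C$ and $E_zv_a\ge1/2$. Let $p(z)=s(z)-Es(Z)$. By (8) and Lemma S1, both $v$ under $P^z$ and $p(Z)$ under $P$ are centered and sub-Gaussian with variance proxy $C/T$. So for some $c_1>0$ and every $a\ge0$,
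$$E^zv_a^2\le CT^{-1}e^{-c_1Ta^2},\qquad E\big[p^21\{|p|>a\}\big]\le CT^{-1}e^{-c_1Ta^2}.$$

Use $j=1$ for (I) and (III), and $j=2$ for (II). Define
$$m=\delta\,\mu^*(z)\frac{v_a}{E_zv_a}\quad(j=1),\qquad m=\delta\,p(z)\frac{v_{a(z)}}{E_zv_{a(z)}}\quad(j=2),$$
where $a(z)=a1\{|p(z)|\le a\}$. In both cases, $m$ satisfies the MSM with contrast $\delta$, and $|m|\le C\delta$. Since $v$ is additive, $m$ has the form (7) with
$$|h|\le2\delta a^j,\qquad Em^2\le C\delta^2T^{-j}e^{-c_1Ta^2}.$$
Lemma 1 gives $R_n(\varepsilon)\ge\delta/2$ whenever $|m|\le1$, $|h|\le\varepsilon$ and $nEm^2\le1/8$. We use it in three ways.

1. Take $a=0$ and $\delta=c\min\{1,(T^j/n)^{1/2}\}$. All three conditions hold for small $c$.

2. If $k\le c_1T/4$, take $a=\{k/(c_1T)\}^{1/2}$ and $\delta=c\min\{1,\varepsilon(T/k)^{j/2}\}$. For small $c$, we have $|m|\le1$ and $|h|\le\varepsilon$. Also $nEm^2\le Cc^2\,n\varepsilon^2e^{-k}\le1/8$.

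3. If $k>c_1T/4$, use $\varepsilon$ times the function (5), with the parameter there equal to 2. This is a pure remainder with contrast $3\varepsilon/4$. For large $C_0$, it has $nEm^2\le e^{k-U+2\sqrt V}\le1/8$. Hence $R_n(\varepsilon)\ge3\varepsilon/8\ge c\,\varepsilon(T/k)^{j/2}$.

Combining the first bound with the second or third gives $R_n(\varepsilon)\ge c\rho_j$. ∎

## S4 Proof of Proposition 3

The argument follows the calculation for the random energy model (Derrida, 1981). Let $p$ be the law of one pair $(X_t,Z_t)$. Put $\omega(x,z)=\log\{p(z)/\pi(z\mid x)\}$ and $p_\beta\propto e^{\beta\omega}p$. Then $p_1$ is the product of the marginals. The divergence $\mathrm{KL}(p_\beta\|p)$ increases strictly from $0$ to $l$ on $[0,1]$, so it equals $\varrho$ at some $\beta^*<1$.

Define
$$y(x,z)=c_2\{\log\pi(z\mid x)-E\log\pi(z\mid X_1)\},$$
with $c_2>0$ such that $|y|\le1$. Take $Y=T^{-1}\sum_ty(X_t,Z_t)$, which has $\mu\equiv0$. Under $p_\beta$, the law of $X_t$ given $Z_t=z$ is its marginal law tilted by $\pi(z\mid\cdot)^{1-\beta}$. Hence $p_\beta(y)>0$ for $\beta<1$. By continuity, $p_\beta(y)\ge2d$ on $[0,\beta^*]$ for some $d>0$.

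Call the empirical law $\nu$ of a subject's $T$ pairs its type. Such a subject has outcome $\nu(y)$ and weight $\exp[T\min\{\nu(\omega),\alpha\}]$, where $\alpha=T^{-1}\log M$. After normalizing the weights, we may confine $\alpha$ to the compact interval $[\min\omega,\max\omega]$.

There are polynomially many types, and each has probability $\exp\{-T\,\mathrm{KL}(\nu\|p)+O(\log T)\}$. By the Markov and Chebyshev inequalities, the following hold simultaneously with probability tending to one:

- The number of subjects of each type is at most $\exp[T\{\varrho-\mathrm{KL}(\nu\|p)\}+o(T)]$. In particular, types with divergence above $\varrho+o(1)$ do not occur.
- This count is attained, up to a factor $e^{o(T)}$, by every type with divergence at most $\varrho-T^{-1/2}$.

This event does not depend on $M$. On it, along any subsequence on which $\alpha$ converges, the normalized weights concentrate near the maximizer of
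$$\min\{\nu(\omega),\alpha\}-\mathrm{KL}(\nu\|p)\qquad\text{over }\{\nu:\mathrm{KL}(\nu\|p)\le\varrho\}.$$
The maximizer is unique by strict concavity.

Every feasible $\nu$ has $\nu(\omega)\le p_{\beta^*}(\omega)$. If $\nu(\omega)\le p(\omega)$, then $p$ does at least as well as $\nu$. Otherwise, the $p_\beta$ with the same mean of $\omega$ does at least as well, because it minimizes the divergence given that mean. The maximizer is therefore some $p_\beta$ with $\beta\in[0,\beta^*]$.

For large $T$, the weighted mean outcome thus exceeds $d$, uniformly in $M$. The weighted mean of the fitted values is the same, which proves the claim. ∎
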